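\documentclass[a4paper, 10pt]{article}

\usepackage[a4paper, total={6in, 9.5in}]{geometry}
\usepackage[utf8]{inputenc}
\usepackage{amssymb, amsthm, amsmath, mathrsfs}
\usepackage{tikz-cd}
\usepackage{float}
\usepackage{hyperref}

\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{notation}[theorem]{Notation}
\newtheorem{setup}[theorem]{Setup}
\newtheorem{properties}[theorem]{Properties}
\newtheorem{remark}[theorem]{Remark}

\DeclareMathOperator{\Irr}{Irr}
\DeclareMathOperator{\Ind}{Ind}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\GL}{GL}
\DeclareMathOperator{\SL}{SL}
\DeclareMathOperator{\SU}{SU}
\DeclareMathOperator{\chr}{char}
\newcommand{\F}{\mathbb{F}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
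\newcommand{\CC}{\mathbb{C}}
\newcommand{\OO}{\mathcal{O}}
\newcommand{\E}{\mathcal{E}}
\newcommand{\cG}{\mathscr{G}}
\newcommand{\bG}{\mathbf{G}}
\newcommand{\bL}{\mathbf{L}}
\newcommand{\bS}{\mathbf{S}}
\newcommand{\bT}{\mathbf{T}}
\newcommand{\bU}{\mathbf{U}}
\newcommand{\Fl}{\overline{\mathbb{F}}_\ell}
\newcommand{\Fp}{\overline{\mathbb{F}}_p}
\newcommand{\Ql}{\overline{\mathbb{Q}}_\ell}

\begin{document}

\title{On modulo $\ell$ representation growth \\ of arithmetic groups}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
For an arithmetic group with the congruence subgroup property, the number of irreducible complex representations of dimension at most $n$ grows polynomially in $n$. By work of Avni and of Avni, Klopsch, Onn and Voll, the degree of this growth is a rational number determined by the absolute root system.
We solve the corresponding problem for coefficients of positive characteristic $\ell$: the degree is the same over every algebraically closed field. The main step compares ordinary and $\ell$-modular character degrees, uniformly in $p$ and $\ell \neq p$, for extensions of finite linear groups in characteristic $p$ by arbitrary $p$-groups. It also applies to congruence completions over global function fields.
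The singularity of the representation zeta function, on the other hand, does depend on $\ell$. For $\SL_2(\Z[1/2])$ it has the fractional order $1 - \ell/(\ell^2-1)$.
\end{abstract}

\section{Introduction}

\subsection{Context and history}

Let $\Gamma$ be a group and $\Lambda$ an algebraically closed field. Denote by $R_n(\Gamma, \Lambda)$ the number of isomorphism classes of irreducible representations of $\Gamma$ over $\Lambda$ of dimension at most $n$. The {\it degree of representation growth} is
$$\alpha(\Gamma, \Lambda) := \limsup_{n \to \infty} \frac{\log R_n(\Gamma, \Lambda)}{\log n}.$$
For arithmetic groups and $\Lambda = \CC$, its study began with Lubotzky and Martin \cite{LM04}, who tied the finiteness of $\alpha(\Gamma, \CC)$ to the congruence subgroup property. Larsen and Lubotzky \cite{LL08} wrote the associated Dirichlet series as an Euler product. They conjectured that all irreducible lattices in a given semisimple group of higher rank have the same degree of growth. The local factors satisfy a rationality theorem of Jaikin-Zapirain \cite{Jai06}, completed by Stasinski and Zordan \cite{SZ}. The global theory was developed in \cite{Avn11, AKOV13, AKOV16, AA18}.

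All these works use complex coefficients. In positive characteristic, polynomial bounds are known for restricted representations of simple algebraic groups and for alternating groups \cite{GLT12}, and for finite quasisimple groups of Lie type in cross characteristic \cite{Has14}. Such bounds do not determine $\alpha(\Gamma, \Lambda)$ for an arithmetic group. For instance, $\SL_d(\Z)$ surjects onto all the groups $\SL_d(\Z/p^j)$, whose representations have not been classified even over $\CC$.

In this paper we determine $\alpha(\Gamma, \Lambda)$ when $\Lambda$ has characteristic $\ell > 0$, with no restriction on $\ell$. As far as we know, this problem has been open, already for the groups $\SL_d(\Z)$.

\subsection{Our approach and results}

Let $\bG$ be a simply connected, absolutely almost simple group over a number field $K$. Let $\Gamma$ be an infinite group commensurable with $\bG(\OO_S)$ for a finite set of places $S$. We say that $\Gamma$ has the {\it congruence subgroup property} if the congruence kernel of $\bG(\OO_S)$ is finite. In characteristic zero, the following is known.

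\begin{theorem}[{\cite{LM04}, \cite{Avn11}, \cite[Theorem 1.1]{AKOV16}}]\label{thm: known}
If $\Gamma$ has the congruence subgroup property, then $\alpha(\Gamma, \CC)$ is a rational number $\alpha_\Phi$ which depends only on the absolute root system $\Phi$ of $\bG$.
\end{theorem}

Reduction modulo $\ell$ can change the count in both directions. An irreducible representation may break into small pieces, and many irreducible representations may have the same reduction. At a single place $v \nmid \ell$, neither effect matters, because $\bG(\OO_v)$ has a pro-$p$ subgroup of finite index. But this index grows like a power of the size of the residue field. An error of that size in each factor would shift the abscissa of convergence of the Euler product. We therefore need a comparison which is uniform in $v$. Figure \ref{diagram} shows how we obtain it.

\begin{figure}[H]
\centering
\begin{tikzcd}[column sep=large]
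\Irr(\bG(\OO_v), \Ql) \arrow[dotted]{r}{r_\ell} \arrow[dashed]{d} & \Irr(\bG(\OO_v), \Fl) \arrow[dashed]{d} \\
\Irr(G, \Ql) \arrow[dotted]{r}{r_\ell} \arrow{d} & \Irr(G, \Fl) \arrow{d} \\
\{\text{semisimple classes of } G^*\} \arrow{r}{x \mapsto x_{\ell'}} & \{\ell\text{-regular semisimple classes of } G^*\}
\end{tikzcd}
\caption{Comparing the two characteristics.}\label{diagram}
\end{figure}

The dotted arrows are reductions, defined on Grothendieck groups. The dashed arrows stand for Clifford theory with respect to $p$-groups, which runs identically in the two columns. Up to bounded errors, it leads to finite reductive groups $G$ of bounded rank, depending on the representation we start with. Deligne--Lusztig theory then attaches to a representation of $G$ a semisimple class of the dual group $G^*$. On the right-hand side this map has bounded fibers. Moreover, each class carries an ordinary character whose degree divides the dimensions of all modular representations above that class. This gives the following statement about finite groups.

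\begin{theorem}[Theorem \ref{thm: comparison}]\label{thm: intro finite}
For every $d$ there is a constant $C$ with the following property. Let $p \neq \ell$ be primes. Let $G$ be a finite group with a normal $p$-subgroup $P$ such that $G/P$ embeds into $\GL_d(\Fp)$, and let $\theta$ be an irreducible character of $P$. Then there is a map $f$ from the irreducible $\ell$-Brauer characters of $G$ over $\theta$ to the irreducible ordinary characters of $G$ over $\theta$, with fibers of size at most $C$, such that $f(\varphi)(1) \leq C\varphi(1)$ for all $\varphi$.
\end{theorem}

This controls the splitting of representations. Their coincidences modulo $\ell$ are governed by the $\ell$-part of the order of $\bG(\F_v)$. That quantity is unbounded, but it is bounded on a large enough set of places. We arrive at our main result.

\begin{theorem}[Theorem \ref{thm: main}]\label{thm: intro main}
If $\Gamma$ has the congruence subgroup property, then
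$$\alpha(\Gamma, \Lambda) = \alpha(\Gamma, \CC) = \alpha_\Phi$$
for every algebraically closed field $\Lambda$.
\end{theorem}

For congruence completions, the degrees of growth in characteristics $0$ and $\ell$ agree unconditionally. This remains true over every global function field of characteristic $p \neq \ell$, however small $p$ is; see Theorem \ref{thm: adelic}.

\subsection{Consequences and further questions}

Theorem \ref{thm: intro main} carries every result on $\alpha(\Gamma, \CC)$ to arbitrary coefficients. The degree of modular representation growth is rational, and it is bounded by an absolute constant \cite{AA18}. The variant of the Larsen--Lubotzky conjecture proved in \cite[Theorem 1.2]{AKOV16} holds over every $\Lambda$. By \cite[Theorem C]{AKOV13}, we get $\alpha(\SL_3(\Z), \Lambda) = 1$ for all $\Lambda$. Along the way we also extend the rationality of local factors to modular coefficients (Proposition \ref{prop: rationality}).

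Finer invariants do see the characteristic. In Theorem \ref{thm: singularity} we show that the modular zeta function of $\SL_2(\Z[1/2])$ has a singularity of non-integral order, and this order determines $\ell$. It would be interesting to compute it for general $\Gamma$, and to find the precise asymptotics of $R_n(\Gamma, \Fl)$.

One may also ask whether polynomial growth over $\Fl$ implies the congruence subgroup property. We do not prove this. An obstacle is that a pro-$\ell$ congruence kernel would act trivially on all irreducible representations over $\Fl$.

\subsection{Structure of this article}

In \S \ref{section: counting} we collect general facts on counting representations and on reduction modulo $\ell$. In \S \ref{section: DL} we treat finite reductive groups. In \S \ref{section: linear} we combine this with the theorem of Larsen and Pink to prove Theorem \ref{thm: intro finite}. In \S \ref{section: local} we deduce estimates for local factors.

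In \S \ref{section: global} we sum these estimates over all places and obtain Theorem \ref{thm: main}. We close with the example of $\SL_2(\Z[1/2])$.

\subsection{Notation}

Throughout, $\ell$ and $p$ are primes and $\Lambda$ is an algebraically closed field. We fix an isomorphism $\Ql \cong \CC$. Representations are finite-dimensional, and representations of profinite groups have open kernel. For a positive integer $a$, we write $a_\ell$ for its $\ell$-part and $a_{\ell'} = a/a_\ell$. An element is {\it $\ell$-regular} if its order is prime to $\ell$. The largest normal $p$-subgroup of a finite group $H$ is $O_p(H)$. The variable $s$ is real and positive, except when we speak of meromorphic continuation.

\section{Counting irreducible representations}\label{section: counting}

This section contains the general tools. Our references for ordinary and modular character theory are \cite{Isa76} and \cite{Nav98}.

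\subsection{Zeta functions}

For a discrete or profinite group $G$, let $\Irr(G, \Lambda)$ be the set of isomorphism classes of its irreducible representations over $\Lambda$. We put
$$\zeta_{G, \Lambda}(s) := \sum_{V \in \Irr(G, \Lambda)} (\dim V)^{-s} \in [1, \infty].$$
Then $\alpha(G, \Lambda) \in [0, \infty]$ is the infimum of those $s > 0$ for which $\zeta_{G, \Lambda}(s)$ is finite.

\begin{notation}
For finite or profinite $G$, these data depend only on the characteristic $* \in \{0, \ell\}$ of $\Lambda$. We then write $\Irr_*(G)$, $\zeta^*_G$ and $\alpha^*(G)$. We identify representations with their ordinary or Brauer characters.
\end{notation}

Let $\cG = \prod_v G_v$ be a product of profinite groups. Its irreducible representations are the tensor products of irreducible representations of the factors, almost all trivial. Hence
\begin{equation}\label{eq: euler}
\zeta^*_{\cG}(s) = \prod_v \zeta^*_{G_v}(s), \qquad \text{and} \qquad \zeta^*_{\cG}(s) < \infty \iff \sum_v \left(\zeta^*_{G_v}(s) - 1\right) < \infty.
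\end{equation}

\begin{definition}
Let $X$, $Y$ be sets of representations, possibly of different groups and over different fields. We write $X \preceq_C Y$ if there is a map $f: X \to Y$ with fibers of size at most $C$ such that $\dim f(V) \leq C \dim V$ for all $V \in X$.
\end{definition}

This relation is compatible with disjoint unions, and $X \preceq_C Y \preceq_{C'} Z$ implies $X \preceq_{CC'} Z$. If $X \preceq_C Y$, then
\begin{equation}\label{eq: domination}
\sum_{V \in X} (\dim V)^{-s} \leq C^{1+s} \sum_{V \in Y} (\dim V)^{-s}.
\end{equation}
Given a normal subgroup $P$ of $G$ and $\theta \in \Irr(P, \Lambda)$, we denote by $\Irr(G \mid \theta)$ the set of irreducible representations whose restriction to $P$ contains $\theta$. The next lemma is standard in characteristic zero \cite[Lemma 2.2]{LM04}. Its proof needs no semisimplicity.

\begin{lemma}\label{lem: finite index}
Let $H \leq G$ be a subgroup of finite index $m$, open if $G$ is profinite. Then
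$$\Irr(G, \Lambda) \preceq_m \Irr(H, \Lambda) \preceq_m \Irr(G, \Lambda).$$
In particular, $\alpha(G, \Lambda) = \alpha(H, \Lambda)$. If $P \leq H$ is normal in $G$ and $\theta \in \Irr(P, \Lambda)$ is $G$-invariant, the same relations hold between $\Irr(G \mid \theta)$ and $\Irr(H \mid \theta)$.
\end{lemma}
\begin{proof}
Send $V \in \Irr(G, \Lambda)$ to an irreducible $H$-subrepresentation $U$. The fiber over $U$ consists of non-isomorphic irreducible quotients of $\Ind_H^G U$, each of dimension at least $\dim U$. Their direct sum is again a quotient, so there are at most $m$ of them.

Conversely, send $U \in \Irr(H, \Lambda)$ to an irreducible quotient $V$ of $\Ind_H^G U$. Then $\dim V \leq m \dim U$. The fiber over $V$ consists of non-isomorphic irreducible $H$-subrepresentations of $V$, each of dimension at least $(\dim V)/m$. Again there are at most $m$ of them.

Both maps preserve the property of restricting to a multiple of $\theta$ on $P$.
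\end{proof}

\begin{lemma}\label{lem: field extension}
Let $\Gamma$ be finitely generated and let $\Lambda_0 \subseteq \Lambda$ be algebraically closed fields. If $R_n(\Gamma, \Lambda_0)$ is finite, then $R_n(\Gamma, \Lambda) = R_n(\Gamma, \Lambda_0)$.
\end{lemma}
\begin{proof}
Extension of scalars preserves irreducibility and is injective on isomorphism classes. For $j \leq n$, the irreducible representations form an open subvariety of the $\Lambda_0$-variety $\Hom(\Gamma, \GL_j)$. By assumption it is covered by the images of finitely many orbit maps from $\GL_j$. A surjective morphism of varieties is surjective on $\Lambda$-points. So every irreducible representation of dimension $j$ over $\Lambda$ is conjugate to one defined over $\Lambda_0$.
\end{proof}

\subsection{Reduction modulo \texorpdfstring{$\ell$}{l}}\label{subsection: reduction}

Let $G$ be finite. Reduction of stable lattices gives a homomorphism
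$$r_\ell: \Z \Irr_0(G) \to \Z \Irr_\ell(G)$$
of Grothendieck groups. On characters, it is restriction to the $\ell$-regular elements. By a theorem of Brauer, $r_\ell$ is surjective, and it respects the decomposition into $\ell$-blocks. If $\ell \nmid |G|$, it identifies $\Irr_0(G)$ with $\Irr_\ell(G)$. By a theorem of Brauer and Feit \cite{BF59}, every $\ell$-block contains at most $|G|_\ell^2$ ordinary irreducible characters.

\begin{lemma}\label{lem: lower}
If the finite group $G$ is generated by its $\ell$-regular elements, then
$$\zeta^0_G(s) - 1 \leq |G|_\ell^2 \left(\zeta^\ell_G(s) - 1\right).$$
\end{lemma}
\begin{proof}
Let $\chi \in \Irr_0(G)$. If all constituents of $r_\ell(\chi)$ are trivial, then $\chi(g) = \chi(1)$ for all $\ell$-regular $g$, and so $\chi$ is trivial. We can therefore send each nontrivial $\chi$ to a nontrivial constituent of $r_\ell(\chi)$. This does not increase dimensions, and each fiber lies in a single block.
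\end{proof}

\subsection{Clifford theory over a normal \texorpdfstring{$p$}{p}-subgroup}\label{subsection: clifford}

Let $G$ be finite, let $P$ be a normal $p$-subgroup with $p \neq \ell$, and let $\theta \in \Irr_0(P) = \Irr_\ell(P)$. Write $G_\theta$ for its stabilizer. For both $* = 0$ and $* = \ell$, induction gives the Clifford correspondence
\begin{equation}\label{eq: clifford}
\Irr_*(G_\theta \mid \theta) \xrightarrow{\ \cong\ } \Irr_*(G \mid \theta),
\end{equation}
which multiplies dimensions by $[G : G_\theta]$. See \cite[Theorem 6.11]{Isa76} and \cite[Theorem 8.9]{Nav98}. When $\theta$ is invariant, the obstruction to extending it is a class $c(\theta) \in H^2(G/P, \CC^\times)$. We recall why this one class governs both characteristics.

\begin{lemma}\label{lem: triple}
Assume that $\theta$ is $G$-invariant and put $H = G/P$. Then $c(\theta)$ has $p$-power order. There are a central extension $\widetilde{H}$ of $H$ by a cyclic $p$-group $Z$ and a character $\lambda$ of $Z$, depending only on $H$ and $c(\theta)$, together with bijections
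$$\Irr_*(\widetilde{H} \mid \lambda) \xrightarrow{\ \cong\ } \Irr_*(G \mid \theta), \qquad * \in \{0, \ell\},$$
which multiply dimensions by $\theta(1)$.
\end{lemma}
\begin{proof}
Extend $\theta$ to a projective complex representation $\rho$ of $G$ whose factor set $a$ is inflated from $H$ \cite[Theorem 11.2]{Isa76}. The function $(\det \rho)^{|P|}$ descends to $H$ and has coboundary $a^{\theta(1)|P|}$. So $c(\theta)$ has $p$-power order.

Since $\CC^\times$ is divisible, each class of $p$-power order is represented by a cocycle with values in a finite group $Z$ of $p$-power roots of unity. We fix one such cocycle for each class and rescale $\rho$ accordingly. Let $\widetilde{H}$ be the resulting central extension, and put $\widetilde{G} = G \times_H \widetilde{H}$. Then $\rho$ lifts to a representation $\widetilde{\theta}$ of $\widetilde{G}$ extending $\theta$, on which $Z$ acts by the tautological character. Let $\lambda$ be the inverse of this character.

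The reduction of $\widetilde{\theta}$ is irreducible, as it is so on $P$. By Gallagher's theorem (\cite[Corollary 6.17]{Isa76}, \cite[Corollary 8.20]{Nav98}), tensoring with $\widetilde{\theta}$ or with its reduction gives bijections $\Irr_*(\widetilde{H}) \to \Irr_*(\widetilde{G} \mid \theta)$. A tensor product $\beta \otimes \widetilde{\theta}$ descends to $G = \widetilde{G}/Z$ exactly when $\beta$ lies over $\lambda$.
\end{proof}

\section{Deligne--Lusztig theory modulo \texorpdfstring{$\ell$}{l}}\label{section: DL}

We now attach an ordinary character to each irreducible Brauer character of a finite reductive group. Clifford theory will produce such groups in a way we cannot control. So we allow all primes $p \neq \ell$, as well as the Suzuki and Ree groups.

\subsection{Lusztig series}

\begin{setup}\label{setup: reductive}
Let $p \neq \ell$. Let $\bG$ be a connected semisimple group over $\Fp$ of rank at most $r$, with Weyl group $W$ and Steinberg endomorphism $F$. Let $(\bG^*, F^*)$ be its dual. We put $G = \bG^F$ and $G^* = \bG^{*F^*}$, and similarly for stable subgroups. Note that $|W|$ is bounded in terms of $r$. For semisimple $x \in G^*$, we write
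$$d(x) := [G^* : C_{G^*}(x)]_{p'}.$$
\end{setup}

For dual stable maximal tori $\bT$, $\bT^*$, there is a group isomorphism $x \mapsto \theta_x$ from $T^*$ to the character group of $T$. The {\it Lusztig series} $\E(G, x)$ consists of the irreducible constituents of the Deligne--Lusztig characters $R_{\bT}^{\bG}(\theta_x)$, for all $\bT^*$ containing $x$. These series partition $\Irr_0(G)$ as $x$ runs through the semisimple classes of $G^*$. We use the following results.

\begin{properties}\label{properties}
\
\begin{enumerate}
\item \label{p: size} The series $\E(G, x)$ has at most $|W|^2$ elements. All of them have the central character $\theta_x|_{Z(G)}$.
\item \label{p: degree} The degree of each character in $\E(G, x)$ is divisible by $d(x)$. Some character $\chi_x \in \E(G, x)$ has degree exactly $d(x)$.
\item \label{p: levi} Let $\bL^*$ be an $F^*$-stable Levi subgroup containing $C_{\bG^*}(x)$, and let $\bL \leq \bG$ be dual to it. Then Lusztig induction gives a bijection $\pm R_{\bL}^{\bG}: \E(L, x) \to \E(G, x)$, where the sign depends only on $\bL$ and $\bG$.
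\item \label{p: twist} There is a homomorphism $z \mapsto \hat{z}$ from $Z(\bL^*)^{F^*}$ to the group of linear characters of $L$ such that $\E(L, xz) = \hat{z} \cdot \E(L, x)$.
\item \label{p: blocks} For an $\ell$-regular semisimple $y \in G^*$, let $\E_\ell(G, y)$ be the union of the series $\E(G, yt)$ over all $\ell$-elements $t \in C_{G^*}(y)$. Then $\E_\ell(G, y)$ is a union of $\ell$-blocks.
\end{enumerate}
\end{properties}
\begin{proof}
For \eqref{p: size}, note that there are at most $|W|$ classes of pairs $(\bT^*, x)$, and each Deligne--Lusztig character has norm at most $|W|$ \cite[Theorem 6.8]{DL76}. Property \eqref{p: degree} is the degree formula in Lusztig's Jordan decomposition. For \eqref{p: size}--\eqref{p: twist}, see \cite[Chapter 13]{DM91} and \cite[\S\S 2.5, 2.6, 3.3]{GM20}. Property \eqref{p: blocks} is the theorem of Broué and Michel \cite{BM89}; see also \cite[\S 9]{BR03}.
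\end{proof}

By \eqref{p: blocks}, each $\varphi \in \Irr_\ell(G)$ belongs to $\E_\ell(G, y)$ for a unique $\ell$-regular semisimple class $y$. We denote the set of such $\varphi$ by $\Irr_\ell(G, y)$.

\subsection{Compatibility of \texorpdfstring{$r_\ell$}{rl} and Lusztig induction}

The following lemma is well known; see \cite{BR03}. We prove it with Rickard's complex, as is done for tori in \cite[\S 6.3]{Low24}.

\begin{lemma}\label{lem: induction}
If two characters $\psi$, $\psi'$ of $L$ satisfy $r_\ell(\psi) = r_\ell(\psi')$, then $r_\ell(R_{\bL}^{\bG} \psi) = r_\ell(R_{\bL}^{\bG} \psi')$.
\end{lemma}
\begin{proof}
Lusztig induction is defined by the cohomology of a quasi-projective variety $Y$ with an action of $G \times L$, on which $L$ acts freely. By \cite[Theorems 3.2 and 3.5]{Ric94}, $R\Gamma_c(Y, \Z_\ell)$ is represented by a bounded complex $M$ of finitely generated $\Z_\ell[G \times L]$-modules which are projective over $\Z_\ell[L]$.

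Let $E$ be a lattice affording $\psi$, with reduction $\overline{E}$. Then $M \otimes_{\Z_\ell[L]} E$ is a complex of $G$-lattices with Euler characteristic $R_{\bL}^{\bG} \psi$. Hence $r_\ell(R_{\bL}^{\bG} \psi)$ is the Euler characteristic of $M \otimes_{\Z_\ell[L]} \overline{E}$. By projectivity, this depends only on the composition factors of $\overline{E}$.
\end{proof}

\begin{lemma}\label{lem: torus}
Let $x$ lie in a maximal torus $\bT^*$, and let $W'$ be its stabilizer in the Weyl group of $\bT^*$. Let $\bS$ be the identity component of $(\bT^*)^{W'}$. Then $\bS$ has index at most $|W|^r$ in $(\bT^*)^{W'}$, and $C_{\bG^*}(x) \leq C_{\bG^*}(\bS)$.
\end{lemma}
\begin{proof}
The norm map $z \mapsto \prod_{w \in W'} w(z)$ on $\bT^*$ has connected image fixed by $W'$, so it lands in $\bS$. On $(\bT^*)^{W'}$ it is the $|W'|$-th power map. Thus $(\bT^*)^{W'}/\bS$ lies in the $|W|$-torsion of the torus $\bT^*/\bS$. This gives the first claim.

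The group $C_{\bG^*}(x)$ is generated by $\bT^*$, representatives of $W'$, and the root subgroups of those roots $\beta$ with $\beta(x) = 1$ \cite[Theorem 14.2]{MT11}. The reflection in such a root lies in $W'$, so it fixes $\bS$. Then $\beta(\bS)$ is finite and connected, hence trivial. So all the generators centralize $\bS$.
\end{proof}

The set $\E_\ell(G, y)$ can be arbitrarily large for fixed $r$. Nevertheless, its members have few distinct reductions. We see this by twisting with central $\ell$-elements of Levi subgroups, a device used by Geck and Hiss \cite{GH91} to construct basic sets for good $\ell$.

\begin{proposition}\label{prop: bounded series}
There is a constant $c(r)$ such that $|\Irr_\ell(G, y)| \leq c(r)$ for all $\ell$, all $G$ as in Setup \ref{setup: reductive} and all $y$.
\end{proposition}
\begin{proof}
By \S \ref{subsection: reduction}, the reductions of the characters in $\E_\ell(G, y)$ span $\Z \Irr_\ell(G, y)$. It suffices to bound the number of distinct reductions.

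Choose representatives for the classes of $F^*$-stable maximal tori of $C_{\bG^*}(y)^\circ$ under conjugation by its $F^*$-fixed points. There are at most $|W|$ of them. Let $t \in C_{G^*}(y)$ be an $\ell$-element. The semisimple element $yt$ lies in an $F^*$-stable maximal torus. This torus contains the powers $y$ and $t$ of $yt$, so it lies in $C_{\bG^*}(y)^\circ$. After a conjugation which does not change $\E(G, yt)$, we may assume that it is one of our representatives.

Fix such a torus $\bT^*$ and a subgroup $W'$ of its Weyl group. Let $X$ be the set of $\ell$-elements $t \in T^*$ for which $yt$ has stabilizer $W'$, and suppose that $X$ is nonempty. Then $W'$ is $F^*$-stable. So are the torus $\bS$ of Lemma \ref{lem: torus} and the Levi subgroup $\bL^* = C_{\bG^*}(\bS)$. By that lemma, $X$ meets at most $|W|^r$ cosets of $\bS$.

Take $t, t' \in X$ in the same coset. Then $z = t^{-1}t'$ is an $\ell$-element of $Z(\bL^*)^{F^*}$, and $\bL^*$ contains the centralizers of $yt$ and $yt'$. Properties \ref{properties}-\eqref{p: levi} and \eqref{p: twist} give
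$$\E(G, yt) = \{\pm R_{\bL}^{\bG}(\psi) \mid \psi \in \E(L, yt)\}, \qquad \E(G, yt') = \{\pm R_{\bL}^{\bG}(\hat{z}\psi) \mid \psi \in \E(L, yt)\}.$$
Since $\hat{z}$ has $\ell$-power order, $r_\ell(\hat{z}\psi) = r_\ell(\psi)$. By Lemma \ref{lem: induction}, the two series have the same set of reductions.

Counting the choices of $\bT^*$, of $W'$, of the coset and of a character in one series, we find at most $|W| \cdot 2^{|W|} \cdot |W|^r \cdot |W|^2$ reductions.
\end{proof}

\subsection{From Brauer characters to semisimple characters}

Call a map $f: \Irr_\ell(X) \to \Irr_0(X)$ for a finite group $X$ {\it central} if, for each $\varphi$, the central character of $f(\varphi)$ is the Teichmüller lift of the central character $Z(X) \to \Fl^\times$ of $\varphi$. The divisibility in the next statement was observed by Hiss and Malle \cite{HM01}.

\begin{proposition}\label{prop: reductive}
Define $f: \Irr_\ell(G) \to \Irr_0(G)$ by sending $\Irr_\ell(G, y)$ to $\chi_y$. Then $f$ is central, its fibers have size at most $c(r)$, and $f(\varphi)(1)$ divides $\varphi(1)$ for all $\varphi$.
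\end{proposition}
\begin{proof}
The bound on fibers is Proposition \ref{prop: bounded series}. Let $\varphi \in \Irr_\ell(G, y)$. It is an integral combination of reductions of characters from the series $\E(G, yt)$. Since $C_{G^*}(yt) \leq C_{G^*}(y)$, the number $d(y)$ divides $d(yt)$. By Property \ref{properties}-\eqref{p: degree}, it divides $\varphi(1)$.

Furthermore, $\varphi$ is a constituent of the reduction of some $\chi \in \E(G, yt)$. The central character of $\chi$ is the restriction of $\theta_y\theta_t$. Here $\theta_y$ has order prime to $\ell$ and $\theta_t$ has $\ell$-power order. The Teichmüller lift of its reduction is therefore $\theta_y|_{Z(G)}$, which is the central character of $\chi_y$.
\end{proof}

The map $f$ sends all of $\Irr_\ell(G, 1)$ to the trivial character. In an Euler product these representations must be estimated separately. We will use the following numerical facts.

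\begin{lemma}\label{lem: numerics}
Let $\Phi$ be an irreducible root system of rank $r$ with $N$ positive roots. There are positive integers $C$ and $e$, depending only on $\Phi$, with the following property. Let $\bG$ be a simply connected group over $\F_q$ with absolute root system $\Phi$, where $q \geq 4$ and $\ell \nmid q$. Put $G = \bG(\F_q)$. Then:
\begin{itemize}
\item[(i)] every nontrivial $\varphi \in \Irr_\ell(G)$ has $\varphi(1) \geq C^{-1}q^{N/r}$,
\item[(ii)] at least $q^r/4$ nontrivial $\chi \in \Irr_0(G)$ have $\chi(1) \leq Cq^N$,
\item[(iii)] $|G|_\ell$ divides $(q^e - 1)^r$.
\end{itemize}
\end{lemma}
\begin{proof}
The group $G$ is quasisimple. The bounds of Landazuri--Seitz and Seitz--Zalesskii \cite{LS74, SZ93} give $\varphi(1) \geq C^{-1}q^b$ for the following exponents $b$, in both the split and the twisted cases.
$$\begin{array}{c|ccccccccc}
\Phi & A_r & B_r & C_r & D_r & G_2 & F_4 & E_6 & E_7 & E_8 \\ \hline
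b & r & 2r-2 & r & 2r-3 & 3 & 8 & 11 & 17 & 29 \\
N/r & (r+1)/2 & r & r & r-1 & 3 & 6 & 6 & 9 & 15
\end{array}$$
This proves (i). Next, $G$ has $q^r$ semisimple classes by a theorem of Steinberg, hence at least $q^r$ irreducible characters. At most $q^r/2$ of them satisfy $\chi(1)^2 > 2|G|q^{-r}$. Since $|G| \leq (2q)^{2N+r}$ and $q^r/2 - 1 \geq q^r/4$, we get (ii).

Finally, $|G| = q^N \prod_{i=1}^r (q^{d_i} - \epsilon_i)$, where the $d_i$ are the degrees of the Weyl group and $\epsilon_i^6 = 1$. So (iii) holds with $e = 6\prod_i d_i$.
\end{proof}

\section{Finite linear groups in characteristic \texorpdfstring{$p$}{p}}\label{section: linear}

In this section we extend Proposition \ref{prop: reductive} to the groups of Theorem \ref{thm: intro finite}. We alternate between passing to a stabilizer and enlarging the normal $p$-subgroup, as in Avni's decomposition trees \cite{Avn11}. At the last step we use the theorem of Larsen and Pink, which applies to all $p$ and all finite fields.

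\subsection{Groups without normal \texorpdfstring{$p$}{p}-subgroups}

\begin{theorem}[{\cite[Theorem 0.2]{LP11}}]\label{thm: LP}
There is a constant $J(d)$ such that every finite subgroup $H \leq \GL_d(\Fp)$ has normal subgroups $H_3 \leq H_2 \leq H_1$ with the following properties. The index of $H_1$ is at most $J(d)$, the quotient $H_1/H_2$ is a direct product of finite simple groups of Lie type in characteristic $p$, the quotient $H_2/H_3$ is abelian of order prime to $p$, and $H_3$ is a $p$-group.
\end{theorem}

\begin{lemma}\label{lem: structure}
There is a constant $m(d)$ with the following property. Let $H \leq \GL_d(\Fp)$ be finite with $O_p(H) = 1$, and let $\widetilde{H}$ be a central extension of $H$ by a finite $p$-group $Z$. Then there are subgroups $Z \leq A \leq M \leq \widetilde{H}$, with $A$ central in $M$ and $[\widetilde{H} : M] \leq m(d)$, and a surjection
$$A \times G_1 \times \dots \times G_t \to M$$
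with central kernel which is the identity on $A$. Here $t \leq d^2$, and each $G_i$ is as in Setup \ref{setup: reductive} with rank at most $d$.
\end{lemma}
\begin{proof}
Apply Theorem \ref{thm: LP}. We have $H_3 = 1$, so $H_2$ is diagonalizable. The group $H$ permutes its eigenspaces, and an element preserving all of them centralizes $H_2$. Thus $H' = C_{H_1}(H_2)$ has index at most $d! \cdot J(d)$ in $H$. As $H'/H_2$ is normal in $H_1/H_2$, it is a product $S_1 \times \dots \times S_u$ of simple groups of Lie type in characteristic $p$.

Let $L_i$ be the derived group of the preimage of $S_i$ in $H'$. These groups are quasisimple, and they commute pairwise by the three subgroups lemma. The matrix algebra generated by $L_1, \dots, L_{i-1}$ commutes with the nonabelian group $L_i$, so it does not contain $L_i$. Comparing dimensions gives $u \leq d^2$.

With finitely many exceptions in total, the universal central extension of a finite simple group of Lie type is $\bG^F$ for the corresponding simple simply connected group $\bG$; see \cite[\S 24.2]{MT11}. Let $c_0$ bound the orders of the exceptions. Number the non-exceptional factors as $S_1, \dots, S_t$, with universal central extensions $G_i = \bG_i^{F_i}$.

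The perfect group $L_i$ acts nontrivially on some composition factor of the natural module. So $G_i$ has a nontrivial irreducible representation over $\Fp$ of dimension at most $d$. By Steinberg's restriction theorem, this extends to $\bG_i$. Hence $\bG_i$ has rank at most $d$.

Let $A$ and $M$ be the preimages in $\widetilde{H}$ of $H_2$ and of $S_1 \times \dots \times S_t$. The index of $M$ is at most $m(d) := d! \cdot J(d) \cdot c_0^{d^2}$. The group $A$ is nilpotent, so $A = Z \times A'$ for a characteristic subgroup $A' \cong H_2$. Then $[M, A'] \leq A' \cap Z = 1$, so $A$ is central in $M$. The universal property gives a homomorphism $\prod_i G_i \to M$ over $\prod_i S_i$. Together with the inclusion of $A$, it yields the required surjection.
\end{proof}

\subsection{The comparison theorem}

\begin{theorem}\label{thm: comparison}
For every $d$ there is a constant $C(d)$ with the following property. Let $p \neq \ell$, and let $G$ be a finite group with a normal $p$-subgroup $P$ such that $G/P$ embeds into $\GL_d(\Fp)$. Then for each $\theta \in \Irr_0(P)$,
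$$\Irr_\ell(G \mid \theta) \preceq_{C(d)} \Irr_0(G \mid \theta).$$
\end{theorem}
\begin{proof}
Put $c = c(d)^{d^2}$, with $c(d)$ from Proposition \ref{prop: bounded series}, and $C(d) = m(d)^2 c$. We argue by induction on $[G : P]$. The first two cases below do not change the constant.

Suppose that $\theta$ is not invariant. Then the claim holds for $(G_\theta, P, \theta)$. The bijections \eqref{eq: clifford} multiply all dimensions by the same number, so the claim holds for $(G, P, \theta)$.

Suppose next that $\theta$ is invariant and $Q/P := O_p(G/P)$ is nontrivial. For both values of $*$, we have
$$\Irr_*(G \mid \theta) = \coprod_{\eta} \Irr_*(G \mid \eta),$$
where $\eta$ runs through representatives of the $G$-orbits on $\Irr_0(Q \mid \theta)$. The kernel of $G/P$ on the semisimplification of its natural $d$-dimensional module is exactly $Q/P$. So $G/Q$ embeds into $\GL_d(\Fp)$, and induction applies to each $(G, Q, \eta)$.

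In the remaining case, $\theta$ is invariant and $H = G/P$ has $O_p(H) = 1$. By Lemma \ref{lem: triple}, we may replace $(G, P, \theta)$ by $(\widetilde{H}, Z, \lambda)$. Take $M$ as in Lemma \ref{lem: structure}, and write $M = X/Z_0$ with $X = A \times \prod_i G_i$ and $Z_0$ central.

On $A$, take the Teichmüller lift of characters. On each $G_i$, take the map of Proposition \ref{prop: reductive}. Their tensor product is a central map $f: \Irr_\ell(X) \to \Irr_0(X)$. It has fibers of size at most $c$ and does not increase dimensions. Being central, $f$ preserves both triviality on $Z_0$ and the property of lying over $\lambda$. Together with Lemma \ref{lem: finite index}, this gives
$$\Irr_\ell(\widetilde{H} \mid \lambda) \preceq_{m(d)} \Irr_\ell(M \mid \lambda) \preceq_{c} \Irr_0(M \mid \lambda) \preceq_{m(d)} \Irr_0(\widetilde{H} \mid \lambda),$$
as desired.
\end{proof}

\begin{remark}\label{rem: profinite}
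The theorem and \S \ref{subsection: clifford} also apply to a profinite group $G$ with an open normal pro-$p$ subgroup $P$. Indeed, all irreducible representations over $\theta$ factor through the finite quotient of $G$ by $\bigcap_{g \in G} \ker \theta^g$.
\end{remark}

\begin{remark}
For $\ell$-solvable $G$, the Fong--Swan theorem lifts each irreducible Brauer character, and the conclusion holds with constant $1$. Theorem \ref{thm: comparison} is a numerical substitute for such lifting. It does not assert that $\varphi$ occurs in the reduction of its image.
\end{remark}

\section{Local factors}\label{section: local}

We first consider a single compact group. We then turn to estimates which are uniform in the residue field.

\subsection{A single place}

\begin{lemma}\label{lem: single place}
Let $G$ be a profinite group with an open normal pro-$p$ subgroup $P$. If $\ell = p$, then $\Irr_\ell(G)$ is finite. If $\ell \neq p$, then $\zeta^\ell_G(s)$ is finite if and only if $\zeta^0_G(s)$ is.
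\end{lemma}
\begin{proof}
If $\ell = p$, then $P$ acts trivially on each irreducible representation. If $\ell \neq p$, then $\zeta_P^\ell = \zeta_P^0$ and Lemma \ref{lem: finite index} applies.
\end{proof}

The following modular form of the theorem of \cite{Jai06, SZ} is not needed later.

\begin{proposition}\label{prop: rationality}
Let $G$ be a compact $p$-adic analytic group all of whose open subgroups have finite abelianization. Then $\zeta_G^\ell(s) = \sum_{i} n_i^{-s} f_i(p^{-s})$ for finitely many positive integers $n_i$ and rational functions $f_i$ over $\Q$.
\end{proposition}
\begin{proof}
By Lemma \ref{lem: single place}, we may assume $\ell \neq p$. Let $P$ be an open normal uniform subgroup. For $P \leq I \leq G$ and $c \in H^2(I/P, \CC^\times)$, let $Z_{I,c}(s)$ be the sum of $\theta(1)^{-s}$ over those $\theta \in \Irr_0(P)$ with $G_\theta = I$ and $c(\theta) = c$. It is proved in \cite{SZ} that these partial zeta functions are rational in $p^{-s}$. (There one fixes the restriction of $c(\theta)$ to a Sylow $p$-subgroup. This is equivalent, since $c(\theta)$ has $p$-power order.) By \eqref{eq: clifford} and Lemma \ref{lem: triple},
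$$\zeta^\ell_G(s) = \sum_{I, c} [G : I]^{-1-s} Z_{I,c}(s) \sum_{\beta \in \Irr_\ell(\widetilde{H} \mid \lambda)} \beta(1)^{-s},$$
where $c$ has $p$-power order and $(\widetilde{H}, \lambda)$ is attached to $(I/P, c)$. Both sums are finite.
\end{proof}

\subsection{Uniform estimates at good places}

\begin{setup}\label{setup: good}
Fix an irreducible root system $\Phi$ of rank $r$, with $N$ positive roots and Coxeter number $h$. Let $\OO$ be the ring of integers of a non-archimedean local field. Assume that its residue field $\F_q$ has characteristic $p \neq \ell$ and that $q \geq 4$. Let $\bG$ be a simply connected semisimple group scheme over $\OO$ with absolute root system $\Phi$. We put $G = \bG(\OO)$ and $\overline{G} = \bG(\F_q)$.
\end{setup}

\begin{proposition}\label{prop: local}
There is a constant $C$, depending only on $\Phi$, such that for all $s > 0$
\begin{align}
\zeta^\ell_G(s) - \zeta^\ell_{\overline{G}}(s) &\leq C^{1+s}\left(\zeta^0_G(s) - \zeta^0_{\overline{G}}(s)\right), \label{eq: deep} \\
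\zeta^\ell_G(s) - 1 &\leq C^{1+s}\left(\zeta^0_G(s) - 1 + q^{-sN/r}\right), \label{eq: upper} \\
\zeta^0_G(s) - 1 &\geq C^{-1-s} q^{r - Ns}, \label{eq: generic} \\
\zeta^0_G(s) - 1 &\leq |\overline{G}|_\ell^2 \left(\zeta^\ell_G(s) - 1\right). \label{eq: lower}
\end{align}
\end{proposition}
\begin{proof}
The map $G \to \overline{G}$ is surjective, and its kernel $P$ is a pro-$p$ group. The group $\overline{G}$ embeds into $\GL_d(\Fp)$ for some $d$ depending only on $\Phi$. Apply Theorem \ref{thm: comparison} and \eqref{eq: domination} to one representative of each $G$-orbit of nontrivial $\theta \in \Irr_0(P)$. Summing gives \eqref{eq: deep}.

Now consider the nontrivial $\varphi \in \Irr_\ell(\overline{G})$ and the map $f$ of Proposition \ref{prop: reductive}. Those with $f(\varphi)$ nontrivial contribute at most $c(r)(\zeta^0_{\overline{G}}(s) - 1)$. There are at most $c(r)$ others, and Lemma \ref{lem: numerics}-(i) bounds their dimensions from below. Adding \eqref{eq: deep} gives \eqref{eq: upper}.

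The inequality \eqref{eq: generic} follows from Lemma \ref{lem: numerics}-(ii).

Finally, $\overline{G}$ is generated by its unipotent elements, since $\bG$ is simply connected. So for each open $P' \leq P$ normal in $G$, the quotient $G/P'$ is generated by $p$-elements. Its order has $\ell$-part $|\overline{G}|_\ell$. Applying Lemma \ref{lem: lower} and shrinking $P'$ gives \eqref{eq: lower}.
\end{proof}

For function fields we also need a crude and standard bound on the smallest dimension.

\begin{lemma}\label{lem: min degree}
In Setup \ref{setup: good}, every nontrivial $V \in \Irr_0(G)$ has $\dim V \geq (q-1)/2h$.
\end{lemma}
\begin{proof}
The group scheme $\bG$ is quasi-split. Choose opposite Borel subgroups $\bT\bU^{\pm}$ over $\OO$. Then $G$ is generated by $\bU^{\pm}(\OO)$. Indeed, their images generate $\overline{G}$, and the kernel of $G \to \overline{G}$ lies in $\bU^-(\OO)\bT(\OO)\bU^+(\OO)$. As $\bG$ is simply connected, $\bT(\OO)$ is generated by the diagonal tori of rank one subgroups $\SL_2$ and $\SU_3$ over unramified extensions of $\OO$. In these groups, diagonal matrices are products of unipotent triangular ones.

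So $V$ is nontrivial on, say, $\bU^+(\OO)$. Filter this group by the subgroups $U_j$ belonging to roots of height at least $j$. Take the largest $j$ for which $U_j$ acts nontrivially; we have $j < h$. Then $V$ contains a nontrivial character $\psi$ of the $\OO$-module $U_j/U_{j+1}$.

The sum of the positive coroots maps $\mu_{q-1}(\OO)$ to $\bT(\OO)$. An element $a \in \mu_{q-1}(\OO)$ then acts on $U_j/U_{j+1}$ by $a^{2j}$. If $a^{2j} \neq 1$, then $a^{2j} - 1$ is a unit, so $a$ does not fix $\psi$. Thus $V$ contains at least $(q-1)/2j$ distinct conjugates of $\psi$.
\end{proof}

\section{Arithmetic groups and their zeta functions}\label{section: global}

In \S \ref{subsection: setting} we fix the global setting and state the results we need in characteristic zero. In \S \ref{subsection: adelic} we compare the two Euler products. We deduce the main theorem in \S \ref{subsection: main}. The example in \S \ref{subsection: singularity} shows that it cannot be strengthened to a comparison up to constants.

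\subsection{The characteristic zero theory}\label{subsection: setting}

\begin{setup}\label{setup: global}
Let $K$ be a global field and $S$ a nonempty finite set of places containing the archimedean ones. For a finite place $v$, let $\OO_v$ be the ring of integers of $K_v$, with residue field $\F_v$ of size $q_v$. Let $\bG \leq \GL_d$ be a simply connected, absolutely almost simple $K$-group with absolute root system $\Phi$. Integral points refer to the schematic closure of $\bG$ in $\GL_d$. We put
$$G_v = \bG(\OO_v), \qquad \zeta_v^* = \zeta^*_{G_v}, \qquad \cG = \prod_{v \notin S} G_v.$$
A place $v \notin S$ is {\it good} if $\bG$ over $\OO_v$ is as in Setup \ref{setup: good}. Almost all places are good. For them, we write $m_v = |\bG(\F_v)|_\ell$.
\end{setup}

Recall that $\sum_v q_v^{-\sigma}$ converges exactly when $\sigma > 1$.

\begin{theorem}[Avni--Klopsch--Onn--Voll]\label{thm: AKOV}
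Let $K$ be a number field.
\begin{itemize}
\item[(1)] The number $\alpha^0(\cG)$ does not change when finitely many factors of $\cG$ are omitted. If $\bG(\OO_S)$ is infinite and has the congruence subgroup property, it equals $\alpha(\bG(\OO_S), \CC)$.
\item[(2)] There are a finite set $D \subset \Z_{\geq 0} \times \Z_{>0}$, a cofinite set $\Sigma$ of finite places, and a subset $\Sigma_0 \subseteq \Sigma$ of positive Dirichlet density with the following property. Put $\xi_v(s) = \sum_{(a,b) \in D} q_v^{a - bs}$. For every $\varepsilon > 0$ there is $C_\varepsilon$ such that, whenever $s > \alpha^0(G_v) + \varepsilon$,
\begin{align*}
\zeta_v^0(s) - 1 &\leq C_\varepsilon^{1+s}\, \xi_v(s) \quad \text{for } v \in \Sigma, \\
\xi_v(s) &\leq C_\varepsilon^{1+s}\left(\zeta_v^0(s) - 1\right) \quad \text{for } v \in \Sigma_0.
\end{align*}
\end{itemize}
\end{theorem}
\begin{proof}
Part (1) is \cite[Theorems 1.4 and 2.2]{AKOV16}, which rest on \cite{LL08}. Part (2) is contained in \cite[Theorem 2.8]{AKOV16}.
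\end{proof}

\subsection{Comparison of the Euler products}\label{subsection: adelic}

\begin{theorem}\label{thm: adelic}
In Setup \ref{setup: global}, we have $\alpha^\ell(\cG) = \alpha^0(\cG)$ for every prime $\ell \neq \chr K$.
\end{theorem}
\begin{proof}
We use \eqref{eq: euler} throughout.

\medskip\noindent{\it The upper bound.} Let $s > \alpha^0(\cG)$, so that $\sum_v (\zeta_v^0(s) - 1)$ converges. By \eqref{eq: generic}, so does $\sum_v q_v^{r-Ns}$. This forces $Ns > r+1$, and hence $\sum_v q_v^{-sN/r}$ converges. Now \eqref{eq: upper} shows that the sum of $\zeta_v^\ell(s) - 1$ over the good places is finite. The remaining terms are finite by Lemma \ref{lem: single place}. Thus $\alpha^\ell(\cG) \leq \alpha^0(\cG)$.

\medskip\noindent{\it The lower bound for number fields.} Let $s > \alpha^\ell(\cG)$, and choose $\varepsilon > 0$ with $s > \alpha^\ell(\cG) + \varepsilon$. For good $v$, Lemma \ref{lem: single place} gives
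$$\alpha^0(G_v) = \alpha^\ell(G_v) \leq \alpha^\ell(\cG).$$
So Theorem \ref{thm: AKOV}-(2) applies at $s$ with one constant $C_\varepsilon$ for all good places in $\Sigma$.

Take $e$ from Lemma \ref{lem: numerics}, and let $B_j$ be the set of places with $\ell^j \mid q_v^e - 1$. The places for which $q_v$ is not prime have density zero. The equation $x^e = 1$ has at most $2e$ solutions in $(\Z/\ell^j)^\times$. By Dirichlet's theorem, the upper Dirichlet density of $B_j$ is therefore at most
$$\frac{2e\,[K : \Q]}{\ell^{j-1}(\ell-1)}.$$
Fix $j$ so large that this is smaller than the density of $\Sigma_0$. Let $\Sigma_1$ be the set of good places in $\Sigma_0 \setminus B_j$. Then $\sum_{v \in \Sigma_1} q_v^{-1}$ diverges. Moreover, $m_v \leq \ell^{jr}$ on $\Sigma_1$ by Lemma \ref{lem: numerics}-(iii). From \eqref{eq: lower} we obtain
$$\sum_{v \in \Sigma_1} \xi_v(s) \leq C_\varepsilon^{1+s} \ell^{2jr} \sum_{v \in \Sigma_1} \left(\zeta_v^\ell(s) - 1\right) < \infty.$$
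It follows that $a - bs < -1$ for all $(a, b) \in D$. Hence $\sum_v \xi_v(s)$ converges over all finite places. So the sum of $\zeta_v^0(s) - 1$ over the good places in $\Sigma$ is finite. By Theorem \ref{thm: AKOV}-(1), we conclude that $\alpha^0(\cG) \leq s$.

\medskip\noindent{\it The lower bound for function fields.} Let $p = \chr K$ and write $q_v = p^{n_v}$. Put $u = p^{2e(\ell-1)}$. Then $u \equiv 1$ modulo $\ell$, and also modulo $4$ if $\ell = 2$. So $(u^n - 1)_\ell = (u-1)_\ell \cdot n_\ell$ for all $n \geq 1$. Since $q_v^e - 1$ divides $u^{n_v} - 1$, Lemma \ref{lem: numerics}-(iii) gives $m_v \leq (u n_v)^r$.

Let $s > \alpha^\ell(\cG)$ and $\varepsilon > 0$. For good $v$, Lemma \ref{lem: min degree} and \eqref{eq: lower} give
$$\zeta_v^0(s + \varepsilon) - 1 \leq \left(\frac{2h}{p^{n_v} - 1}\right)^{\varepsilon} (u n_v)^{2r} \left(\zeta_v^\ell(s) - 1\right).$$
The coefficient on the right is bounded independently of $v$, so the sum over the good places is finite. The remaining terms are finite by Lemma \ref{lem: single place}, as no place has residue characteristic $\ell$. Thus $\alpha^0(\cG) \leq s + \varepsilon$, and the theorem follows.
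\end{proof}

\begin{remark}
The condition $\ell \neq \chr K$ is needed. If $\ell = \chr K$, almost every $\bG(\F_v)$ has a nontrivial irreducible representation over $\Fl$ of dimension at most $d$. Then $R_d(\cG, \Fl)$ is infinite.
\end{remark}

\subsection{Main result}\label{subsection: main}

\begin{theorem}\label{thm: main}
In Setup \ref{setup: global}, let $\Gamma$ be an infinite group commensurable with $\bG(\OO_S)$ which has the congruence subgroup property.
\begin{itemize}
\item[(1)] For every prime $\ell \neq \chr K$, the profinite completion satisfies $\alpha^\ell(\widehat{\Gamma}) = \alpha^0(\widehat{\Gamma})$.
\item[(2)] If $K$ is a number field, then $\alpha(\Gamma, \Lambda) = \alpha_\Phi$ for every algebraically closed field $\Lambda$.
\end{itemize}
\end{theorem}
\begin{proof}
By Lemma \ref{lem: finite index}, we may take $\Gamma = \bG(\OO_S)$. The map $\widehat{\Gamma} \to \cG$ is surjective by strong approximation (\cite[Theorem 7.12]{PR94}, \cite{Pra77}), and its kernel is finite by assumption. Some open subgroup of $\widehat{\Gamma}$ meets this kernel trivially, so it is isomorphic to an open subgroup of $\cG$. Lemma \ref{lem: finite index} gives $\alpha^*(\widehat{\Gamma}) = \alpha^*(\cG)$ for $* \in \{0, \ell\}$. Now (1) follows from Theorem \ref{thm: adelic}.

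Let $K$ be a number field. Then $\Gamma$ is finitely generated \cite[Theorem 5.11]{PR94}. Each of its representations over $\Fl$ is thus defined over a finite field, and factors through $\widehat{\Gamma}$. Using Theorems \ref{thm: adelic}, \ref{thm: AKOV}-(1) and \ref{thm: known}, we get
$$\alpha(\Gamma, \Fl) = \alpha^\ell(\cG) = \alpha^0(\cG) = \alpha(\Gamma, \CC) = \alpha_\Phi.$$
In particular, all $R_n(\Gamma, \Fl)$ are finite. So are all $R_n(\Gamma, \overline{\Q}) \leq R_n(\Gamma, \CC)$. Lemma \ref{lem: field extension} then shows that $R_n(\Gamma, \Lambda)$ depends only on the characteristic of $\Lambda$. This proves (2).
\end{proof}

\subsection{The singularity at the abscissa}\label{subsection: singularity}

The factors $m_v$ do not move the abscissa of convergence. They do change the behaviour of the zeta function near it, as we now show in the simplest example.

Let $\Gamma = \SL_2(\Z[1/2])$. Its profinite completion is $\prod_{p > 2} \SL_2(\Z_p)$ by \cite{Ser70}. Its complex zeta function has abscissa of convergence $2$ and a simple pole there; see \cite{LL08} and \cite[\S 1.2]{AKOV16}.

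\begin{theorem}\label{thm: singularity}
For $\Gamma = \SL_2(\Z[1/2])$ and every prime $\ell$,
$$\lim_{s \to 2^+} \frac{\log \zeta_{\Gamma, \Fl}(s)}{-\log(s-2)} = 1 - \frac{\ell}{\ell^2 - 1}.$$
In particular, $\zeta_{\Gamma, \Fl}$ has no meromorphic continuation to a neighbourhood of $s = 2$.
\end{theorem}
\begin{proof}
All estimates are uniform in $p$ and in $2 \leq s \leq 3$. For odd $p$, the formula of \cite[Theorem 7.5]{Jai06} reads
$$\zeta^0_{\SL_2(\Z_p)}(s) - \zeta^0_{\SL_2(\F_p)}(s) = \frac{4p\left(\frac{p^2-1}{2}\right)^{-s} + \frac{p^2-1}{2}(p^2-p)^{-s} + \frac{(p-1)^2}{2}(p^2+p)^{-s}}{1 - p^{1-s}} = O(p^{-2}).$$
By Lemma \ref{lem: single place}, the factors at $3$ and at $\ell$ are bounded, so we consider only $p \geq 5$ with $p \neq \ell$. By \eqref{eq: deep}, the same estimate $O(p^{-2})$ then holds in characteristic $\ell$.

For $x \in \Z_\ell^\times$, put $w(x) = \frac{1}{2}(\|x - 1\| + \|x + 1\|)$, where $\|\cdot\|$ is the $\ell$-adic absolute value. The number of irreducible Brauer characters of $\SL_2(\F_p)$ is its number of $\ell$-regular classes, namely
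$$\tfrac{1}{2}(p-1)_{\ell'} + \tfrac{1}{2}(p+1)_{\ell'} + O(1) = w(p)\,p + O(1).$$
The nontrivial ones have degrees at most $p+1$, and at least a constant multiple of $p$ by Lemma \ref{lem: numerics}-(i). A semisimple class $y$ of the dual group $\mathrm{PGL}_2(\F_p)$ has $d(y) = p \pm 1$, apart from the three classes with $y^2 = 1$. So by Proposition \ref{prop: reductive}, all but $O(1)$ of the Brauer characters have degree $p \pm 1$. Altogether,
$$\zeta^\ell_{\SL_2(\Z_p)}(s) = 1 + w(p)\,p^{1-s} + O(p^{-2}),$$
and for $s > 2$ we get
$$\log \zeta_{\Gamma, \Fl}(s) = \sum_{p \neq \ell} w(p)\,p^{1-s} + O(1).$$

The function $w$ is continuous, hence a uniform limit of locally constant functions. By Dirichlet's theorem, the limit in the statement is the mean value of $w$ on $\Z_\ell^\times$. We have $\int_{\Z_\ell} \|x \pm 1\|\,dx = \ell/(\ell+1)$, and $\|x \pm 1\| = 1$ on $\ell\Z_\ell$. The mean value is thus
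$$\frac{\ell}{\ell-1}\left(\frac{\ell}{\ell+1} - \frac{1}{\ell}\right) = 1 - \frac{\ell}{\ell^2-1}.$$
This lies strictly between $0$ and $1$. For a function meromorphic at $s = 2$, the limit would be an integer.
\end{proof}

\begin{remark}
It follows that $\zeta_{\Gamma, \Fl}(s)/\zeta_{\Gamma, \CC}(s) \to 0$ as $s \to 2^+$. By partial summation, $R_n(\Gamma, \Fl)$ is not bounded below by any positive multiple of $R_n(\Gamma, \CC)$, although the two sequences have the same degree of growth.
\end{remark}

\end{document}
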